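\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{introthm}{Theorem}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cT}{\mathcal T}
\newcommand{\cR}{\mathcal R}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\cO}{\mathcal O}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fg}{\mathfrak g}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Ind}{Ind}

\begin{document}

\title[The centre of the Temperley--Lieb category]
{The Drinfeld centre of the Temperley--Lieb category at roots of unity:\\
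blocks, relations, and examples}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{18M15, 17B37, 16T05}

\begin{abstract}
We determine, as a linear category, the Drinfeld centre of the complex
Temperley--Lieb category at every root of unity. Its blocks are described by
the super-Poincar\'e algebras of three-dimensional space with zero, one or two
supersymmetries. We obtain the same kind of description for the
finite-dimensional Yetter--Drinfeld modules of quantum $SL_2$.
\end{abstract}
\maketitle

\section*{Introduction}

Let $\mathcal C$ be a monoidal category. An object of its Drinfeld centre
$Z(\mathcal C)$ is an object $M$ of $\mathcal C$ together with a
half-braiding, that is, a family of isomorphisms
$M\otimes X\to X\otimes M$ which is natural and multiplicative in $X$. Let
$\cT$ be the Temperley--Lieb category over $\CC$ with loop value $-q-q^{-1}$,
completed under direct sums and summands. The braiding, its inverse, and the
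parity of the number of strands all give half-braidings in $\cT$. For generic
$q$ these account for the whole centre.

\begin{introthm}[Alqady \cite{alq}]
If $q$ is not a root of unity then the resulting functor
$\cT\boxtimes\cT^{\rm rev}\boxtimes\Rep(\ZZ/2)\to Z(\cT)$ is an equivalence.
\end{introthm}

The counterpart for quantum groups is Takeuchi's classification of the
finite-dimensional representations of the quantum Lorentz group \cite{tak}.
Similar factorisations hold for modular categories \cite{mug} and for
non-degenerate finite braided categories \cite{shi}. At a root of unity $\cT$
is in general neither semisimple nor abelian, and none of these results
applies. This is the case that we settle here.

To state the answer, let $G=SL_2(\CC)$ and let $V$ be its natural module. For
$N=0,1,2$ consider finite-dimensional rational $G$-modules $M$ with
equivariant linear maps
$$Q_1,\dots,Q_N:V\to\End(M),\qquad p:S^2V\to\End(M),$$
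such that the values of $p$ commute with each other and with those of the
$Q_i$, and
\begin{equation}\label{susy}
Q_i(x)Q_j(y)+Q_j(y)Q_i(x)=2\delta_{ij}\,p(xy)\qquad(x,y\in V).
\end{equation}
When $N=2$ we also require an involution $\rho$ of $M$ which commutes with $G$
and $Q_1$ and anticommutes with $Q_2$. We denote the category so obtained by
$\cP_N$. On an object of $\cP_2$ the operators $Q=Q_1+\sqrt{-1}\,Q_2$ define
an action of the exterior algebra $\Lambda V$. Let $\cP_2^{\,t}$ be the full
subcategory of objects which, for the actions of $G$ and $Q$, are the direct
sum of a module free over $\Lambda V$ and some copies of the trivial module.
Finally, let $\cR$ be the category of finite-dimensional comodules for the
quantum coordinate algebra $\cO_q(SL_2)$.

\begin{mainthm}
Suppose that $q^2$ has finite order $\ell$. There are equivalences of
$\CC$-linear categories
\begin{align*}
Z(\cR)&\simeq \cP_2^{\oplus(\ell-1)^2}\oplus\cP_1^{\oplus4(\ell-1)}
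\oplus\cP_0^{\oplus2},\\
Z(\cT)&\simeq(\cP_2^{\,t})^{\oplus(\ell-1)^2}\oplus\cP_1^{\oplus4(\ell-1)}
\oplus\cP_0^{\oplus2}.
\end{align*}
\end{mainthm}

Together with Alqady's theorem this covers every complex loop value. In
Section~\ref{qg} we collect the facts about $\cR$ that we need. In
Section~\ref{simples} we classify the simple objects of $Z(\cR)$, and in
Section~\ref{blocks} we attach an algebra to each block. We identify these
algebras in Section~\ref{relations}, where the key relations come from
comparing $Z(\cR)$ with $\cR$ by induction and restriction.
Section~\ref{discussion} gives two consequences: $Z(\cT)$ is wild, and for
$\ell\geq2$ it has uncountably many indecomposable objects of categorical
dimension one.

Several of our tools are borrowed. Enriching $\cR$ over $\Rep G$ is the point
of view of Arkhipov and Gaitsgory \cite{ag}. Treating $\cO_q(SL_2)$ as a
family of algebras over $G$ goes back to De Concini and Lyubashenko \cite{dl},
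and we use free Yetter--Drinfeld modules as in \cite{bic}. The case $k=1$ of
Proposition~\ref{covers} is an equivariant form of the factorisation theorem
for finite categories; we prove it directly so as to treat all $\ell$ at once.
The category $Z(\cR)$ is also close to categories of Harish-Chandra bimodules,
which are related to Soergel bimodules in \cite{br} (in positive
characteristic) and \cite{vu} (at roots of unity). We do not use those
results. For the centre of the partition category see \cite{fl,fhl}.

No physics is needed below, but it supplies the terminology. The space $S^2V$
is complexified three-dimensional space-time, $G$ is its spin group, and
(\ref{susy}) defines the super-Poincar\'e algebra with $N$ supersymmetries.
The involution $\rho$ is an R-symmetry and $Q$ is a chiral supercharge.

\section{The quantum group}\label{qg}

Let $H=\cO_q(SL_2)$, with matrix generators $t_{ij}$. We also regard $\cR$ as
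the category of finite-dimensional weight modules for Lusztig's quantum group
$U$, and write $u\subset U$ for the subalgebra generated by $E$, $F$ and
$K^{\pm1}$. A choice of $q^{1/2}$ makes $\cR$ braided. It is graded by
$\ZZ/2$, the \emph{degree} of an object being the parity of its weights. Let
$D$ be the natural two-dimensional module. Then $\cT$ is the category of
tilting modules, that is, of direct sums of summands of tensor powers of $D$.
The category $\cR$ has enough projectives, and they are tilting.

\begin{lem}\label{reduce}
(i) $Z(\cT)$ is the full subcategory of $Z(\cR)$ consisting of the objects
whose underlying module is tilting.

(ii) Up to linear equivalence, $Z(\cT)$ and $Z(\cR)$ are unchanged when $q$ is
replaced by $-q$.
\end{lem}

\begin{proof}
Every object of $\cR$ is the cokernel of a map between projectives, and the
tensor product is exact. Hence a half-braiding defined on $\cT$ extends
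uniquely to $\cR$, compatibly with morphisms. This gives (i).

For (ii), multiply the associator on objects of degrees $x,y,z\in\{0,1\}$ by
$(-1)^{xyz}$, as in \cite{kw}. This changes the sign of the loop value in
$\cT$. It therefore replaces $q$ by $-q$ both in $\cT$ and in $\cR$, which is
recovered from its projectives. An object of the centre is the sum of its two
homogeneous parts. Multiplying the half-braiding of an object of degree $x$
with one of degree $y$ by $(\sqrt{-1})^{xy}$ compensates for the twist.
\end{proof}

If $\ell$ is even then $q^\ell=-1$. By Lemma~\ref{reduce} we may therefore
assume that
$$\eta:=q^\ell=(-1)^{\ell+1}.$$
For $\ell=1$ we have $\cT=\cR=\Rep G$, and the centre consists of the
finite-dimensional $\cO(G)$-modules which are equivariant for conjugation.
These are supported at $\pm1$, and each of the two points contributes a copy
of $\cP_0$. From now on $\ell\geq2$.

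We call a $G$-module $W$ even or odd according to the action of $-1$, and
write $|W|\in\ZZ/2$ for this \emph{parity}. Put $\fg=S^2V$ and
$\bar a=\ell-2-a$. We use the following standard facts; see \cite{apw},
\cite[Chapter~3]{don} and \cite{at}, and \cite{bfgt} for $q$ of even order.

\begin{itemize}
\item[\bf(R1)] \emph{The $t_{ij}^\ell$ generate a copy of $\cO(G)$, which
embeds $\Rep G$ in $\cR$ as a full tensor subcategory. The embedding
multiplies weights by $\ell$, and $E$ and $F$ act by zero on its image.}
\smallskip
\item[\bf(R2)] \emph{The simple objects of $\cR$ are the $W\otimes L_a$, with
$W$ a simple $G$-module and $0\leq a\leq\ell-1$. Here $L_a$ has highest weight
$a$ and dimension $a+1$, and is simple over $u$. The quantum dimension of
$W\otimes L_a$ is non-zero if $a\neq\ell-1$.}
\smallskip
\item[\bf(R3)] \emph{The projective cover of $W\otimes L_a$ is
$W\otimes P_a$, where $P_{\ell-1}=L_{\ell-1}$ and otherwise $P_a$ is uniserial
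with factors $L_a$, $V\otimes L_{\bar a}$, $L_a$. Over $u$ the module $P_a$
has simple head $L_a$. The tilting modules are the direct sums of projectives
and modules $L_a$.}
\smallskip
\item[\bf(R4)] \emph{We have $L_a\otimes D\cong L_{a-1}\oplus L_{a+1}$ for
$a\neq\ell-1$ (with $L_{-1}=0$), and $L_{\ell-1}\otimes D\cong P_{\ell-2}$.
The module $L_{\ell-2}\otimes L_{\ell-2}$ is the direct sum of $L_0$ and of
modules $P_c$ with $c\neq0$.}
\smallskip
\item[\bf(R5)] \emph{For $a\neq\ell-1$ let $\cR_a$ be the block containing the
$W\otimes L_a$ with $W$ even and the $W\otimes L_{\bar a}$ with $W$ odd.
Tensoring with $L_a$ and projecting gives mutually inverse equivalences
between $\cR_0$ and $\cR_a$.}
\end{itemize}

By (R1), the braiding of $W\in\Rep G$ with any object is the flip followed by
an invertible operator which is diagonal on weight vectors. The double
braiding of $W$ with an object of degree $x$ is $\eta^{x|W|}$. For two simple
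$G$-modules the braiding is plus or minus the flip, and the double braiding is
trivial.

\section{Simple and projective objects}\label{simples}

Put $\cZ=Z(\cR)$. For $X\in\cR$ let $X^+$ and $X^-$ be the objects of $\cZ$
defined by the braiding and by its inverse. The double braiding of $X^+$ with
$Y^-$ is trivial. For $\eps=\pm1$ let $\one_\eps$ be the unit object with
half-braiding $\eps^x$ on objects of degree $x$. For $W\in\Rep G$ we write $W$
for $W^+$, and note that
\begin{equation}\label{minus}
W^-\cong W\otimes\one_{\eta^{|W|}}
\end{equation}
when $W$ has a definite parity. Given a triple $\sigma=(a,b,\eps)$ with
$0\leq a,b\leq\ell-1$, set
$$S_\sigma=L_a^+\otimes L_b^-\otimes\one_\eps,\qquad
P_\sigma=P_a^+\otimes P_b^-\otimes\one_\eps .$$

\begin{lem}\label{heads}
As $W$ runs over the simple $G$-modules, the objects $W\otimes S_\sigma$ are
simple and pairwise non-isomorphic, and $W\otimes P_\sigma$ has simple head
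$W\otimes S_\sigma$.
\end{lem}

\begin{proof}
The matrix entries of the double braidings on $D^+\otimes M$ and
$M\otimes D^-$ are eight linear operators on $M$, which commute with all
morphisms in $\cZ$. Let $M=X^+\otimes Y^-\otimes\one_\eps$. Then the first
four act only on $X$ and the last four only on $Y$. By the formula for the
$R$-matrix, each set of four lies in the image of $u$. It contains
$\eps K^{\pm1}$, and non-zero multiples of $E$ and of $F$ by powers of $K$. So
the eight operators generate the image of $u\otimes u$.

For these operators $W\otimes S_\sigma$ is a sum of $\dim W$ copies of a
simple module $L_a\boxtimes L_b$. The isomorphism class of this module
determines $a$ and $b$. Through the action of $\eps K^{\pm1}$ on the kernel of
$E$ in each factor, it also determines $\eps$ and the sign by which $K$ acts
on $W$. Thus a subobject has the form $W'\otimes S_\sigma$ for a subspace
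$W'\subset W$, and an isomorphism between two of our objects has the form
$f\otimes1$. Tensoring with the dual of $S_\sigma$ and applying evaluation
shows that $W'$ is a submodule and that $f$ is a module map. This proves the
first assertion.

By (R3), the kernel of $W\otimes P_\sigma\to W\otimes S_\sigma$ is the radical
of $W\otimes P_\sigma$ over $u\otimes u$. Hence a proper subobject cannot map
onto $W\otimes S_\sigma$, and so lies in this kernel.
\end{proof}

For $M,M'\in\cZ$ define a finite-dimensional $G$-module $[M,M']$ by
$$\Hom_G(W,[M,M'])=\Hom_\cZ(W\otimes M,M').$$
Composition makes $[M,M]$ an algebra on which $G$ acts. We write $[M,M']_\pi$
for the part of parity $\pi$, and use the same notation in $\cR$.

Let $g_{W,M}$ be the double braiding on $W\otimes M$. It is natural in $W$ and
$M$. The hexagon identities and the last sentence of Section~\ref{qg} give
$$g_{W,W'\otimes M}=(g_{W,M})_{13},\qquad
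g_{W\otimes W',M}=(g_{W,M})_{13}(g_{W',M})_{23}.$$
The matrix coefficients of $g$ therefore define an algebra map
$\cO(G)\to[M,M]$. It is equivariant for conjugation, and these actions of
$\cO(G)$ commute with every element of every $[M,M']$.

Let $\fm\subset\cO(G)$ be the ideal of $\{\pm1\}$, and let $\cZ_k$ be the full
subcategory of objects killed by $\fm^k$. It is stable under tensoring with
$\Rep G$. The only finite conjugacy classes of $G$ are $\{1\}$ and $\{-1\}$,
so $\cZ$ is the union of the $\cZ_k$. In particular every simple object lies
in $\cZ_1$. So does $P_\sigma$, as $g_{V,P_\sigma}$ is the scalar
$z_\sigma=\eta^b\eps^\ell$.

Recall that $\cZ$ is the category of finite-dimensional Yetter--Drinfeld
modules for $H$. The forgetful functor from all Yetter--Drinfeld modules to
comodules has a left adjoint $\Ind X=X\otimes H$, on which $H$ acts by right
multiplication \cite{bic}. Put $\Ind_kX=\Ind X/\fm^k\Ind X$.

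\begin{lem}\label{free}
For $X\in\cR$ the object $\Ind_kX$ is free of rank $\ell^3\dim X$ over
$\cO(G)/\fm^k$.
\end{lem}

\begin{proof}
The four matrix coordinates $g_{ij}$ of $G$ act on $X\otimes H$ by right
multiplication by the $t_{ij}^\ell$, composed with invertible operators which
are diagonal on weight vectors. Inverting $g_{22}$ gives
$X\otimes H[t_{22}^{-1}]$. This has a basis of weight vectors
$x\otimes t_{22}^it_{12}^jt_{21}^m$ with $i\in\ZZ$ and $j,m\geq0$. Each of
$g_{22}$, $g_{12}$ and $g_{21}$ raises one exponent by $\ell$, up to a non-zero
scalar. So we have a free module of rank $\ell^3\dim X$ over
$\cO(G)[g_{22}^{-1}]=\CC[g_{22}^{\pm1},g_{12},g_{21}]$. The result follows,
as $g_{22}$ does not vanish at $\pm1$.
\end{proof}

For $M\in\cZ_k$ we have the Frobenius reciprocity
\begin{equation}\label{frob}
[\Ind_kX,M]\cong[X,M],
\end{equation}
where the right-hand side is formed in $\cR$. In particular $\Ind_k$ takes
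projectives to projectives, and $\cZ_k$ has enough projectives.

\begin{prop}\label{covers}
Every simple object of $\cZ$ is one of the $W\otimes S_\sigma$. Its projective
cover in $\cZ_k$ is $W\otimes P_\sigma^k$, where $P_\sigma^1=P_\sigma$ and the
action of $\cO(G)$ induces isomorphisms
$$S^j\fg\otimes P_\sigma\cong\fm^jP^k_\sigma/\fm^{j+1}P^k_\sigma
\qquad(0\leq j<k).$$
\end{prop}

\begin{proof}
The projective cover of a simple object $S$ in $\cZ_1$ occurs in $\Ind_1P_c$
with multiplicity $\dim\Hom_\cR(P_c,S)$. By Lemma~\ref{heads} the cover of
$W\otimes S_\sigma$ maps onto $W\otimes P_\sigma$. Hence by Lemma~\ref{free}
\begin{equation}\label{count}
2\ell^3\dim P_c=\dim\Ind_1P_c\geq
\sum_{a,b,\eps}\dim[P_c,L_a\otimes L_b]\,\dim P_a\dim P_b .
\end{equation}
Decomposing the projective module $P_c\otimes L_b^*$ shows that
$$\sum_a\dim[P_c,L_a\otimes L_b]\dim P_a=\dim P_c\dim L_b,$$
while $\sum_b\dim L_b\dim P_b=2\ell\binom\ell2+\ell^2=\ell^3$. So equality
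holds in (\ref{count}), and $\Ind_1P_c$ is a direct sum of objects
$W\otimes P_\sigma$. Every $\sigma$ occurs for some $c$, so every $P_\sigma$
is projective in $\cZ_1$. Every simple object is a quotient of some
$W\otimes\Ind_1P_c$, so there are no further simple objects.

Let $P_\sigma^k$ be the projective cover of $S_\sigma$ in $\cZ_k$. By
adjunction $W\otimes P_\sigma^k$ is that of $W\otimes S_\sigma$. Now
$P^k_\sigma$ is a summand of some $\Ind_kX$, so by Lemma~\ref{free} it is free
over the local factor of $\cO(G)/\fm^k$ at $z_\sigma$. Its reduction modulo
$\fm$ is $P_\sigma$, and the cotangent space of $G$ at $z_\sigma$ is $\fg$.
\end{proof}

\section{Block algebras}\label{blocks}

Give the simple object $W\otimes S_{(a,b,\eps)}$ the \emph{label}
$(a,b,\eps,|W|)$. For a label $s=(\sigma,\pi)$ we write $\pi(s)=\pi$, and
$S_s$, $P_s$, $P_s^k$ for $S_\sigma$, $P_\sigma$, $P^k_\sigma$. Define
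commuting involutions
\begin{align*}
\gamma_1(a,b,\eps,\pi)&=(\bar a,b,\eps,\pi+1)&&\text{if }a\neq\ell-1,\\
\gamma_2(a,b,\eps,\pi)&=(a,\bar b,\eta\eps,\pi+1)&&\text{if }b\neq\ell-1 .
\end{align*}
By (R3), (\ref{minus}) and Proposition~\ref{covers}, the composition factors
of an indecomposable projective in $\cZ_k$ have labels in a single orbit.
Hence $\cZ$ is the direct sum of subcategories $\cZ^\Sigma$ indexed by the
orbits $\Sigma$. We call these the \emph{blocks}.

Let $N=N(\Sigma)$ be the number of the $\gamma_i$ which are defined on
$\Sigma$, and let $\Gamma=(\ZZ/2)^N$ be the group on these generators. It acts
freely: each $\gamma_i$ changes $\pi$, while $\gamma_1\gamma_2$ changes $a$ if
$\ell$ is odd and $\eps$ if $\ell$ is even. Counting labels we obtain

\begin{lem}\label{number}
There are $(\ell-1)^2$ blocks with $N=2$, there are $4(\ell-1)$ with $N=1$,
and there are four with $N=0$. Of the last four, two have each parity.
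\end{lem}

Fix $\Sigma$, and define
$$B_k=\bigoplus_{s,s'\in\Sigma}[P_s^k,P_{s'}^k]_{\pi(s)+\pi(s')},\qquad
B=\varprojlim B_k,$$
with the opposite of composition as product. Let $e_s$ be the identity of
$P^k_s$. We say that the elements of $\bigoplus_se_sBe_{\gamma s}$ have
\emph{type} $\gamma$, and call those of type $1$ \emph{diagonal}.

The $W\otimes P^k_s$ with $|W|=\pi(s)$ are the indecomposable projectives of
$\cZ^\Sigma\cap\cZ_k$. So by Morita theory the functor
$$M\longmapsto\bigoplus_{s\in\Sigma}[P_s^k,M]_{\pi(s)}\qquad(k\gg0)$$
identifies $\cZ^\Sigma$ with the category of finite-dimensional
$G$-equivariant $B$-modules on which the image of $e_s$ has parity $\pi(s)$.

The point $z_\sigma$ is the same for all labels in $\Sigma$. Choose an
equivariant map $p_0$ from $\fg$ to the maximal ideal of this point which
lifts the cotangent space, so that the completed local ring is
$\hat\cO=\CC[[p_0(\fg)]]$. By Proposition~\ref{covers}, $B$ is free over the
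central subalgebra $\hat\cO$, and $B_k=B/\fm^kB$. Let $J$ be the radical of
$B$; then $B/J$ has basis the $e_s$. Generation of $B$ will always be
understood in the $\fm$-adic sense.

\begin{lem}\label{fibre}
(i) The algebra $B_1$ has dimension $8^N$, and $G$ acts trivially on its
diagonal part.

(ii) It is generated by the $e_s$ and the values of equivariant maps
$\phi_i:V\to B_1$ of type $\gamma_i$, one for each generator of $\Gamma$. Any
product of three values of the same $\phi_i$ is zero.

(iii) Suppose that $N=2$. For each $s$ there is a scalar $\kappa_s\neq0$ with
$$e_s\phi_2(y)\phi_1(x)=\kappa_s\,e_s\phi_1(x)\phi_2(y),$$
and this element is non-zero whenever $x$ and $y$ are.
\end{lem}

\begin{proof}
We count composition factors using (R3). The $G$-module
$e_sB_1e_{\gamma s}$ is trivial of dimension $2^N$ if $\gamma=1$, is
$V^{\oplus2^{N-1}}$ if $\gamma=\gamma_i$, and is $V\otimes V$ if
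$\gamma=\gamma_1\gamma_2$. This gives (i).

For each $a\neq\ell-1$ choose a map $V\otimes P_{\bar a}\to P_a$ whose image
is the radical. Let $\phi_1$ apply these maps to the first tensor factor of
$P_s$. Let $\phi_2$ braid $V$ past the first factor and then, using
(\ref{minus}), apply them to the second. The images of the $\phi_i$ add up to
the radical of $P_s$, and $P_a$ has Loewy length at most three. This gives
(ii).

By naturality of the braiding, the two composites in (iii) agree up to the
braiding of $V$ with itself and a non-zero scalar. This braiding is a multiple
of the flip. As a linear map, each composite is the tensor product of two
non-zero maps.
\end{proof}

\begin{lem}\label{generate}
If $N\geq1$ then $\fm B\subset J^2$. Hence $B$ is generated by the $e_s$ and
any lifts of the $\phi_i$.
\end{lem}

\begin{proof}
As $\fm J\subset J^2$, it is enough to show that $p_0(\fg)e_s\subset J^2$ for
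each $s$. If this fails, there is an extension
$$0\to\fg\otimes S_s\to M\to S_s\to0$$
in which $p_0$ induces a non-zero multiple of the identity of
$\fg\otimes S_s$.

One of the two factors $L_a^+$ and $L_b^-$ of $S_s$ has non-zero dimension.
Write $S_s\cong L_c^\pm\otimes Y$, where $Y$ is the product of this factor
with $\one_\eps$. Then $\one$ is a summand of $Y\otimes Y^*$, and $g_{V,Y^*}$
is a scalar. So $M\otimes Y^*$ has a subquotient $M'$ which is an extension of
$L_c^\pm$ by $\fg\otimes L_c^\pm$ and is not killed by $\fm$.

By (R3) the extension $M'$ splits in $\cR$. The off-diagonal part of its
half-braiding with $D$ is then a map from $L_c\otimes D$ to a module
isomorphic to $\fg\otimes L_c\otimes D$. By (R4) the head of the source is a
sum of modules $L_d$. By (R3) and (R4), every composition factor
$W\otimes L_d$ of the target has $W$ non-trivial. So this map is zero. A
half-braiding is determined by its value on $D$, and therefore $M'$ splits in
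$\cZ$. But then $\fm$ kills $M'$, a contradiction.
\end{proof}

\begin{lem}\label{square}
Let $\psi:V\to B$ be equivariant of type $\gamma_i$. Then
$\psi(x)^2=p_0(x^2)h$ for a unique diagonal element $h$ independent of $x$,
and $h$ commutes with $\psi(V)$.
\end{lem}

\begin{proof}
By Lemma~\ref{fibre}(i) and complete reducibility, the diagonal part of $B$
has an $\hat\cO$-basis of invariant elements. By the theory of spherical
harmonics, every equivariant map $\fg\to\hat\cO$ is the product of $p_0$ with
an invariant. This gives $h$. For $x\neq0$ the central element $p_0(x^2)$ is
not a zero divisor. Hence $h$ is unique, and it commutes with $\psi(x)$
because $\psi(x)^2$ does.
\end{proof}

\section{Super-Poincar\'e relations}\label{relations}

Let $A$ be the algebra generated by orthogonal idempotents $e_s$
($s\in\Sigma$) with sum $1$, central elements $p(\fg)$, and elements $Q_i(V)$
of type $\gamma_i$, subject to (\ref{susy}). When $N=1$ we call the generator
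of $\Gamma$ simply $\gamma_1$. Let $\fp$ be the ideal generated by $p(\fg)$ in
the polynomial or power series ring on this space. Reordering monomials gives
\begin{equation}\label{dims}
\dim A/\fp^kA\leq8^N\binom{k+2}3=\dim B_k .
\end{equation}

Consider a finite-dimensional equivariant $A$-module. The joint spectrum of
$p$ is finite and $G$-stable, so $p$ acts nilpotently. Suppose that the image
of $e_s$ has parity $\pi(s)$. If $N=1$ then the $e_s$ are determined by the
action of $-1\in G$. If $N=2$ they are determined by this action together with
$\rho=\sum_{i,j}(-1)^je_{\gamma_1^i\gamma_2^js_0}$, where $s_0\in\Sigma$ is
fixed. So these modules form the category $\cP_N$ when $N\geq1$, and the even
or odd half of $\cP_0$ when $N=0$.

To identify a block, it is therefore enough to find an equivariant
homomorphism $A\to B$ which fixes the $e_s$, has dense image, and takes
$p(\fg)$ into $\fm B$. For then $A/\fp^kA\cong B_k$ for all $k$, by
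(\ref{dims}).

\begin{prop}\label{singular}
The four blocks with $N=0$ together are equivalent to $\cP_0^{\oplus2}$, and
each block with $N=1$ is equivalent to $\cP_1$. All objects of these blocks
lie in $Z(\cT)$.
\end{prop}

\begin{proof}
If $N=0$ then $B=\hat\cO$. If $N=1$, let $Q_1$ be an equivariant lift of
$\phi_1$. By Lemmas~\ref{generate} and \ref{square}, the elements
$p(x^2):=Q_1(x)^2$ are central and lie in $\fm B$. This defines the required
homomorphism.

In both cases each simple object has the projective module $L_{\ell-1}$ as a
tensor factor. So every object of the block is projective in $\cR$.
\end{proof}

We next consider the \emph{principal block} $\cZ^0$, which contains $\one$.
Its labels are $s_{ij}=\gamma_1^i\gamma_2^j(0,0,1,0)$, of parity $i+j$. As
objects of $\cR$ we have
$$S_{s_{00}}=L_0,\qquad S_{s_{10}}=S_{s_{01}}=L_{\ell-2},\qquad
S_{s_{11}}=L_{\ell-2}\otimes L_{\ell-2}.$$
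Let $\Phi:\cZ^0\to\cR_0$ forget the half-braiding and then project onto
$\cR_0$. By (R4), $\Phi$ takes the simple object $W\otimes S_s$ to
$W\otimes L_0$ if $\pi(s)=0$, and to $W\otimes L_{\ell-2}$ if $\pi(s)=1$. The
components of $W\otimes S_s$ in the other blocks of $\cR$ are projective.
Hence
\begin{equation}\label{tilt}
M\in\cZ^0\text{ is tilting if and only if }\Phi(M)\text{ is tilting.}
\end{equation}

Put $R_0=P_0$ and $R_1=P_{\ell-2}$, and let $C$ be the opposite algebra of
$\bigoplus_{i,j}[R_i,R_j]_{i+j}$. By (R3), $C$ has dimension $8$ and is
generated by two idempotents and an equivariant map $Q:V\to C$ which passes
between them. As $G$ acts trivially on $[R_i,R_i]_0$, we have $Q(x)^2=0$. Thus
$\cR_0$ is the category of equivariant $\Lambda V$-modules. Its tilting
objects are the direct sums of a module free over $\Lambda V$ and copies of
the trivial module.

\begin{lem}\label{restrict}
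The functor $\Phi$ is restriction along an equivariant homomorphism $C\to B$,
which takes the two idempotents to the sums of the $e_s$ of each parity. Write
the image of $Q$ as $Q_1+\sqrt{-1}\,Q_2$, with $Q_i$ of type $\gamma_i$. Then
for all $s$ and $i$ the map $e_sQ_i$ is congruent modulo $J^2$ to a non-zero
multiple of $e_s\phi_i$.
\end{lem}

\begin{proof}
Let $M\in\cZ^0\cap\cZ_k$. By (\ref{frob}) we have
$[R_i,M]_i=[\Ind_kR_i,M]_i$. A summand $W\otimes P^k_\sigma$ of $\Ind_kR_i$
contributes to this space only if the label $(\sigma,|W|+i)$ is principal, and
these summands make up one block component of $\Ind_kR_i$. The multiplicity of
$W\otimes P^k_\sigma$ is $\dim\Hom_\cR(R_i,W\otimes S_\sigma)$. By our
description of $\Phi$ on simple objects, the component in question is
therefore the sum of the two $P^k_s$ with $\pi(s)=i$. Lifting idempotents, we
may choose these decompositions compatibly for all $k$. The functors $\Ind_k$
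now give the homomorphism.

It remains to show that $Q$ has a non-zero component modulo $J^2$ from $s$ to
$\gamma_is$. We take $i=1$, the other case being similar. Let
$s=(a,b,\eps,\pi)$, let $W$ be simple of parity $\pi$, and let $X$ be the
quotient of $P_a$ of length two. Then
$$M=W\otimes X^+\otimes L_b^-\otimes\one_\eps$$
is an extension between semisimple objects with labels $s$ and $\gamma_1s$, so
it is killed by $J^2$. It does not split in $\cR$, because $X$ does not and
$W\otimes L_b$ has non-zero dimension. The end with the odd label lies
entirely in $\cR_0$, so the extension $\Phi(M)$ does not split either. Hence
$Q$ acts non-trivially on it.
\end{proof}

\begin{prop}\label{principal}
The principal block is equivalent to $\cP_2$, and its intersection with
$Z(\cT)$ corresponds to $\cP_2^{\,t}$.
\end{prop}

\begin{proof}
By Lemmas~\ref{generate} and \ref{restrict}, the $e_s$ and the $Q_i$ generate
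$B$. We show that they satisfy the relations of $A$, with $p(\fg)\subset\fm
B$. Both assertions then follow, the second by (\ref{tilt}).

Fix a symplectic form $\omega$ and a basis $x_1,x_2$ of $V$. Separating
$Q(x)^2=0$ into types, and polarising the part of type $\gamma_1\gamma_2$, we
find
\begin{equation}\label{charge}
Q_1(x)^2=Q_2(x)^2,\qquad Q_1(x)Q_2(y)+Q_2(y)Q_1(x)=\omega(x,y)\,c
\end{equation}
for some $c$ of type $\gamma_1\gamma_2$. Apply Lemma~\ref{square} to $Q_1$ and
to $Q_2$. It gives the same element $h$ each time, so $h$ is central. Thus
$p(x^2):=Q_1(x)^2$ is central and lies in $\fm B$. It remains to prove that
$c=0$.

\emph{First, $c\in\fm J$.} By Lemma~\ref{fibre}, the cube of the radical of
$B_1$ has no non-zero elements of type $\gamma_1\gamma_2$. So in $B_1$ the
products in the second equation of (\ref{charge}) depend only on the $Q_i$
modulo $J^2$. By Lemmas~\ref{fibre}(iii) and \ref{restrict} there are scalars
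$\kappa'_s$ such that, in $B_1$,
$$e_sQ_2(y)Q_1(x)=\kappa_s'\,e_sQ_1(x)Q_2(y)\neq0\qquad(x,y\neq0).$$
Setting $x=y$ gives $\kappa'_s=-1$. Hence $c\in\fm B$, and so $c\in\fm J$ by
its type.

\emph{Second, $\fp B=\fm B$.} The algebra $B/(\fp B+\fm J)$ is now a quotient
of $A/\fp A$, and it maps onto $B_1$. By (\ref{dims}) we have
$\fp B+\fm J=\fm B$, and Nakayama's lemma applies.

Write $Q_1(x)Q_1(y)=p(xy)+\omega(x,y)\tau$, and let $\cO'=\CC[[p(\fg)]]$. The
$64$ products
$$e_s\cdot\{1,\,Q_1(x_1),\,Q_1(x_2),\,\tau\}\cdot
\{1,\,Q_2(x_1),\,Q_2(x_2),\,Q_2(x_1)Q_2(x_2)\}$$
span $B_1$, and so span $B$ over $\cO'$. They are a basis, since we know
$\dim B_k$ for all $k$. In particular, $Q_2(x_1)$ and $Q_2(x_2)$ are left
linearly independent over the $\cO'$-subalgebra generated by the $e_s$ and
$Q_1$.

\emph{Third, $c=0$.} Extend $Q_1$, $p$ and $\omega$ by $\cO'$-linearity, and
write
$$c=\sum_{j=1}^2\alpha_jQ_2(x_j),\qquad\alpha_j=\sum_se_sQ_1(w_{js}),\qquad
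w_{js}\in\cO'\otimes V.$$
Suppose that all the $w_{js}$ lie in $\fp^k\otimes V$ for some $k\geq1$. This
holds for $k=1$ by the first two steps. We show that they then lie in
$\fp^{2k}\otimes V$, which will complete the proof.

By (\ref{charge}) we have
$0=[Q_1(x)^2,Q_2(y)]=\omega(x,y)[Q_1(x),c]$, where the brackets denote
commutators. So $c$ commutes with $Q_1(x)$. Using (\ref{charge}) again, and
comparing the coefficients of $Q_2(x_j)$ in $Q_1(x)c=cQ_1(x)$, we obtain
$$Q_1(x)\alpha_j+\alpha_jQ_1(x)=\sum_i\omega(x,x_i)\,\alpha_i\alpha_j .$$
Multiply on the left by $e_s$, and put $w=w_{js}$ and $w'=w_{j,\gamma_1s}$.
The left-hand side becomes
$$p\big(x(w+w')\big)\,e_s+\omega(x,w'-w)\,e_s\tau ,$$
while the right-hand side lies in $\fp^{2k+1}e_s+\fp^{2k}e_s\tau$. As $x$ is
arbitrary, $w'-w\in\fp^{2k}\otimes V$. The matrix $(p(x_ix_j))$ has linear
entries and non-zero determinant, so also $w+w'\in\fp^{2k}\otimes V$. Hence
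$w\in\fp^{2k}\otimes V$, as required.
\end{proof}

The remaining blocks are reached by translation.

\begin{prop}\label{translate}
Every block with $N=2$ is equivalent to $\cZ^0$, by an equivalence which
matches up the objects of $Z(\cT)$.
\end{prop}

\begin{proof}
The block $\cZ^\Sigma$ contains a self-dual object $S=S_{(a,b,\eps)}$ with
$a,b\neq\ell-1$. Tensoring with $S$ and projecting gives exact biadjoint
functors $T:\cZ^0\to\cZ^\Sigma$ and $T':\cZ^\Sigma\to\cZ^0$.

If $X\in\cR_i$ and $Y\in\cR_j$ then $X^+\otimes Y^-\otimes\one_{\eps'}$ lies
in the block of the label $(i,j,\eps',0)$. The only other even label of this
block is $(\bar\imath,\bar\jmath,\eta\eps',0)$. Now $\eta=-1$ if $\ell$ is
even, while $\cR_i$ and $\cR_{\bar\imath}$ have different degrees if $\ell$ is
odd. So once $\eps'$ and the degree of $X$ are fixed, the block determines $i$
and $j$. If instead $X$ or $Y$ is a sum of modules $W\otimes L_{\ell-1}$, the
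product lies in blocks with $N\leq1$.

It follows that $T$ acts on $X^+\otimes Y^-$, for $X,Y\in\cR_0$, by applying
the equivalences of (R5) to $X$ and $Y$ and tensoring with $\one_\eps$. The
functor $T'$ reverses this. When $X$ and $Y$ are simple these objects are
semisimple with a single label, and every simple object of either block is a
summand of one of them.

Both functors commute with tensoring by even $G$-modules. If one of them
killed a simple object it would therefore kill all those with the same label,
which we have just excluded. So the units $M\to T'TM$ and $M\to TT'M$ are
injective on semisimple objects. They are isomorphisms on the objects above,
by comparison of lengths. Hence they are isomorphisms on all simple objects,
and then on all objects by exactness.

Finally, $S$ is tilting, so $T$ and $T'$ preserve tilting modules.
\end{proof}

The Main Theorem follows from Lemmas~\ref{reduce} and \ref{number} and
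Propositions~\ref{singular}, \ref{principal} and \ref{translate}.

\section{Discussion}\label{discussion}

The objects $X^+\otimes Y^-\otimes\one_\eps$ with $X$ and $Y$ tilting, which
exhaust the indecomposables in the generic case, all have $p=0$. At a root of
unity they form a very small part of the centre. The following result explains
why the Main Theorem gives generators and relations rather than a list of
indecomposable objects.

\begin{cor}
For every root of unity $q$ the category $Z(\cT)$ is of wild representation
type.
\end{cor}

\begin{proof}
Consider the objects $M'\oplus M''$ of $\cP_0$ in which $p$ maps $M'$ to $M''$
and kills $M''$, and in which both summands are built from $S^2V$, $S^4V$ and
$S^6V$. By the Clebsch--Gordan rule these are the representations of a
connected quiver with three sources, three sinks and seven arrows, which is
wild. Restrict to representations with no simple summands. Then $M''$ is the
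radical, so isomorphism and indecomposability mean the same for the quiver as
they do in $\cP_0$.
\end{proof}

One might hope that this complexity disappears on discarding the objects of
dimension zero, as only $\ell-1$ indecomposables of $\cT$ have non-zero
dimension. It does not.

\begin{cor}
If $\ell\geq2$ then $Z(\cT)$ has uncountably many pairwise non-isomorphic
indecomposable objects of categorical dimension one.
\end{cor}

\begin{proof}
Let $t\in\CC$ with $t^2\neq0,-1$, and let $\xi$ span $\Lambda^2V$. Put
$M'=(V\otimes\Lambda V)^{\oplus2}$ and $M_t=\CC m\oplus M'$, where $G$ fixes
$m$. On $M'$ let $Q_1$ act by multiplication in $\Lambda V$, and let $Q_2$ act
as $tQ_1$ on the first copy and as $-tQ_1$ on the second. Set
$$Q_1(x)m=(x\otimes\xi,\,x\otimes\xi),\qquad Q_2(x)m=0,\qquad p=0,$$
and let $\rho$ fix $m$ and exchange the two copies. This is an object of
$\cP_2$. For the action of $Q$ the submodule $M'$ is free, and hence
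injective, so $M_t$ lies in $\cP_2^{\,t}$. The corresponding object of $\cZ^0$
is, in $\cR$, the sum of the unit and a projective. Thus it has dimension one.

We have $Q_2(x)Q_2(y)=t^2Q_1(x)Q_1(y)$ on $M_t$, so $t^2$ is an isomorphism
invariant. The subobject $M'$ is generated by the odd part of $M_t$, so it is
preserved by every endomorphism. As $t\neq-t$, an endomorphism of $M'$ acts on
the head $V\oplus V$ by a diagonal matrix, and this is scalar because it
commutes with $\rho$. So $M'$ is indecomposable. If $M_t$ were decomposable
there would therefore be a vector $m+m'$, with $m'\in M'$, killed by $Q_1$ and
$Q_2$. But then $Q_2$, and hence $Q_1$, would kill $m'$. This is impossible,
as $Q_1$ does not kill $m$.
\end{proof}

We end with the limits of our method. The equivalences of the Main Theorem are
linear ones. Much of the forgetful functor can be read off from
Lemma~\ref{restrict}, but we have not expressed the tensor product or the
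braiding of $Z(\cT)$ in terms of the categories $\cP_N$. Complete reducibility
for $G$ is used throughout, so positive characteristic would need other
arguments. It would also be interesting to know what replaces (\ref{susy}) for
the tilting modules of a quantum group of higher rank.

\end{document}
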